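\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\g}{\gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Extreme values of the high iterates of the divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the logarithm of the least integer whose
$k$-th iterate under the divisor function is at least $y$, as $k\to\infty$,
uniformly in a wide range of $y$. It yields an essentially exact formula for
the largest number of iterations that an integer $n\le x$ needs to reach $2$,
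a quantity whose order of magnitude was found by Erd\H os and K\'atai in 1969.
We also determine the normal order of the number of iterations.
\end{abstract}

\maketitle

\section{Introduction}

Write $d_k$ for the $k$-th iterate of the divisor function $d$, and $\log_k$
for the $k$-th iterate of the logarithm. The maximal order of $\log d(n)$ is
due to Wigert \cite{Wigert}, and the study of large values of the iterates
begins with Ramanujan \cite{Ram}, who constructed large values of $d_2$ and
$d_3$. Erd\H os and K\'atai \cite{EK} proved that for each fixed $k$,
\be\label{EK1}
\max_{n\le x}\log d_k(n)=(\log x)^{1/F_{k+1}+o(1)},
\ee
where $F_1=F_2=1$, $F_3=2,\ldots$ are the Fibonacci numbers. Their bounds were
sharpened by Erd\H os and Ivi\'c \cite{EI} for $k=2$ and by Smati \cite{Smati}
in general. Buttkewitz, Elsholtz, Ford and Schlage-Puchta \cite{BEFS} then
obtained
\[
\max_{n\le x}\log d_2(n)\sim 2.7959\ldots\,\frac{\sqrt{\log x}}{\log_2x},
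\]
and Elsholtz, Technau and Technau \cite{ETT} treated the second iterates of
other multiplicative functions.

These results keep $k$ fixed, so they describe only the first few terms of the
sequence $n,d(n),d_2(n),\ldots$. For $n\ge2$ this sequence decreases until it
reaches $2$. Let $K(n)$ be the least $k$ with $d_k(n)=2$. The second theorem of
Erd\H os and K\'atai \cite{EK} is
\be\label{EK2}
0<\limsup_{n\to\infty}\frac{K(n)}{\log_3n}<\infty.
\ee
One can deduce from \eqref{EK1} that the upper limit is at most $1/\log\ph$,
where $\ph=(1+\sqrt5)/2$. We know of no sharper estimate in the literature.

To follow the iteration to its end, it is best to invert the problem and put
\[
n_k(y)=\min\{n: d_k(n)\ge y\}\qquad(y=3,4,\ldots).
\]
Thus $n_k(3)$ is the least $n$ with $K(n)>k$. For $k=0,\ldots,6$ its values are
\[
3,\ 4,\ 6,\ 12,\ 60,\ 5040,\ 293318625600.
\]
The estimate \eqref{EK2} concerns the order of magnitude of $\log_3n_k(3)$. We
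find an asymptotic formula for $\log n_k(y)$.

The formula contains a constant from the theory of Levine's sequence
\cite{Sloane}. Define decreasing bijections of $[0,1]$ by $g_1(x)=1-x$ and
$g_{r+1}(x)=\int_x^1g_r^{-1}\big/\int_0^1g_r$, where $g_r^{-1}$ is the inverse
function. Miyamoto and Sander \cite{MS,Miy} showed that the $g_r$ converge,
and that
\[
\kappa:=\lim_{r\to\infty}\int_0^1g_r\approx0.278877 .
\]

\begin{thm}\label{main}
There are numbers $\beta(y)\asymp1+\log_2y$ with the following property. Let
$0<\eps\le1$. Uniformly for $k\ge1$ and $y\ge3$ with
$\log_2y\le\ph^{(1-\eps)k}$, we have
\[
\log n_k(y)=e^{\beta(y)\ph^k}\left(c+O_\eps\big(\ph^{-\eps k/5}\big)\right),
\]
where
\[
c=\frac1{\kappa\ph^2}=1.3696\ldots.
\]
\end{thm}

In particular, for every fixed $y\ge3$,
\[
\lim_{k\to\infty}\frac{\log n_{k-1}(y)\,\log n_k(y)}{\log n_{k+1}(y)}=c .
\]
The case $y=3$ gives the following sharp form of \eqref{EK2}.

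\begin{thm}\label{maxK}
For large $x$ we have
\[
\max_{2\le n\le x}K(n)=1+\left\lfloor
\frac{\log_2(c^{-1}\log x)-\log\beta(3)}{\log\ph}
+O\big((\log_2x)^{-6/5}\big)\right\rfloor .
\]
\end{thm}

For large $k$, the inequality $n_k(y)\le x$ forces $\log_2y\ll\ph^{-k}\log_2x$
(Lemma \ref{crude}). So Theorem \ref{main} describes $\max_{n\le x}d_k(n)$ for
all $k\ge(\frac12+\delta)\log_3x/\log\ph$, with any fixed $\delta>0$. This is
the upper half of the range of $k$ in which the maximum exceeds $2$. The
theorem says nothing about fixed $k$. Also, $\beta(y)$ is obtained as a limit,
and we have no closed form for it. For $k=4,5,6$ the approximations
$\ph^{-k}\log(c^{-1}\log n_k(3))$ to $\beta(3)$ are $0.160$, $0.165$, $0.165$.

A typical integer reaches $2$ far sooner. Let $\log^*x$ be the least $j$ with
$\log_jx\le1$.

\begin{thm}\label{normal}
For large $x$, all but $O(xe^{-\log^*x})$ of the integers $2\le n\le x$ satisfy
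\[
K(n)=\log^*x+O(\log\log^*x).
\]
\end{thm}

The difficulty in Theorem \ref{main} is that a relative error committed $r$
iterations away from $n$ is magnified by about $\ph^r$. We therefore compare
$n_k(y)$ directly with $n_{k-1}(y)$ and $n_{k+1}(y)$. In Section
\ref{construction} we analyze the construction of preimages used by Ramanujan
and by Erd\H os and K\'atai, and show that its growth soon obeys a law which
does not depend on the starting point. In Section \ref{optimal} we show that
an extremal sequence of iterates can be made to follow this construction, apart
from about $\sqrt k$ terms, at negligible cost.

%
\section{The construction in Theorem \ref{main}}\label{construction}
%

{\bf Notation and basic estimates.}
Let $p_i$ be the $i$-th prime. We use the prime number theorem in the forms
\be\label{pnt}
\pi(x)=\frac{x}{\log x}\Big(1+O\Big(\frac1{\log x}\Big)\Big),\qquad
p_i=i(\log i+O(\log_2i))\quad(i\ge3).
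\ee
The functions $\omega$ and $\Omega$ count prime factors without and with
multiplicity. An integer is \emph{ordered} if it has the form
$p_1^{a_1}\cdots p_w^{a_w}$ with $a_1\ge\cdots\ge a_w\ge1$ and $w\ge0$. Let
$T(m)$ be the ordered integer whose exponents are the numbers $q-1$, where $q$
runs over the prime factors of $m$ with multiplicity. This is the construction
of \cite{Ram,EK}. It satisfies
\[
d(T(m))=m,\qquad \omega(T(m))=\Omega(m).
\]

A \emph{shape} is a non-increasing, right-continuous function
$f:[0,\infty)\to[0,\infty)$ which has bounded support and is not identically
zero. Put
\[
f^*(s)=\operatorname{meas}\{x:f(x)>s\},\qquad
\bar f(x)=\int_x^\infty f,\qquad Lf=(\bar f\,)^*.
\]
These operations preserve pointwise inequalities, and $f^{**}=f$. The width,
height and area of $f$ are $w(f)=f^*(0)$, $h(f)=f(0)$ and $A(f)=\bar f(0)$.
For $a,b>0$, the \emph{dilate} $f_{a,b}(x)=bf(x/a)$ is non-decreasing in both
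$a$ and $b$. From the definitions,
\be\label{Lrules}
w(Lf)=A(f),\qquad h(Lf)=w(f),\qquad L(f_{a,b})=(Lf)_{ab,a}.
\ee
We attach two numbers to a shape:
\[
D(f)=\log\frac{w(f)h(f)}{A(f)}\ge0,\qquad \rho(f)=\log w(f)-\ph\log h(f).
\]
The first is invariant under dilation. By \eqref{Lrules} and $\ph=1+1/\ph$,
\begin{align}
D(f)&=-\rho(Lf)-\rho(f)/\ph,\label{Drho}\\
\rho(L^r(f_{a,b}))&=\rho(L^rf)+(-\ph)^{-r}(\log a-\ph\log b).\label{rhodil}
\end{align}
Let $E$ be the indicator function of $[0,1)$. For $r\ge1$, the shape
$(L^rE)^*$ is a dilate of $g_r$. Hence $D(L^rE)\to\log(1/\kappa)$.

Miyamoto \cite{Miy} proved that the normalized iteration converges from every
starting shape. We need a rate of convergence, with good dependence on the
starting shape. The idea of counting the crossings between dilates comes from
\cite{MS,Miy}.

\begin{lem}\label{rate}
For every shape $f$ and every $r\ge2$,
\[
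D(L^rf)=\log(1/\kappa)+O\big((1+D(f))\ph^{-r}\big).
\]
\end{lem}

\begin{proof}
Write $f\lhd g$ if, for some $t\in[0,\infty]$, we have $f\ge g$ on $[0,t)$ and
$f\le g$ on $[t,\infty)$. If $f\le g$ everywhere, then both $f\lhd g$ and
$g\lhd f$ hold. We need two properties of this relation.

(i) \emph{If $f\lhd g$ and $h(f)<h(g)$, then $w(f)\le w(g)$.} Indeed, $t$ must
be $0$.

(ii) \emph{If $f\lhd g$, then $Lg\lhd Lf$.} The continuous function
$\bar f-\bar g$ is non-increasing on $[0,t)$ and is $\le0$ on $[t,\infty)$.
So there is a finite $t'$ such that it is positive on $[0,t')$ and $\le0$ on
$[t',\infty)$. If $t'=0$, then $Lf\le Lg$. Otherwise $\bar f$ and $\bar g$ have
a common value $s$ at $t'$. Comparing level sets, we find that $Lg\ge Lf$ on
$[0,s)$ and $Lg\le Lf$ on $[s,\infty)$.

To prove the lemma we may assume that $w(f)=h(f)=1$. Put $A=A(f)=e^{-D(f)}$
and $\tau=3\ph\log(2/A)$. Since $A\le A/2+f(A/2)$, we have
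$f\ge E_{A/2,A/2}$. Let $\mathcal R^\pm$ be the family of rectangles
$R=E_{a,b}$ with $\log a-\ph\log b=\pm\tau$. We claim that
\be\label{start}
L^2f\lhd L^2R\quad(R\in\mathcal R^+),\qquad
L^2R\lhd L^2f\quad(R\in\mathcal R^-).
\ee
If $R\in\mathcal R^+$ and $a\ge1$, then $f\lhd R$. If $R\in\mathcal R^-$ and
$b\ge1$, then $R\lhd f$. In these cases \eqref{start} follows from (ii). In the
remaining cases $a,b<1$ and $ab\le e^{-\tau/\ph}=A^3/8$, so that
\[
L^2R=(L^2E)_{a^2b,\,ab}\le(L^2E)_{A^3/8,\,A^2/4}=L^2(E_{A/2,A/2})\le L^2f.
\]
This proves \eqref{start}.

Let $r\ge2$ be even. By (ii), $L^rf\lhd L^rR$ for all $R\in\mathcal R^+$. As
$R$ runs over this family, $\rho(L^rR)$ keeps the value
$\rho(L^rE)+\tau\ph^{-r}$ by \eqref{rhodil}, while $h(L^rR)$ takes every
positive value by \eqref{Lrules}. If $\rho(L^rf)>\rho(L^rR)$, choose $R$ so
that $h(L^rR)$ is slightly larger than $h(L^rf)$. Then $w(L^rR)<w(L^rf)$,
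contrary to (i). Hence $\rho(L^rf)\le\rho(L^rE)+\tau\ph^{-r}$. In the same way
$\mathcal R^-$ gives $\rho(L^rf)\ge\rho(L^rE)-\tau\ph^{-r}$. For odd $r$ the
two families exchange roles, and we get the same two inequalities. By
\eqref{Drho},
\be\label{compare}
D(L^rf)=D(L^rE)+O\big((1+D(f))\ph^{-r}\big).
\ee
The case $f=LE$ of \eqref{compare}, summed over $r$, gives
$D(L^rE)=\log(1/\kappa)+O(\ph^{-r})$, and the lemma follows.
\end{proof}

We say that $f$ is \emph{$\eta$-close} to $g$ if
$g_{e^{-\eta},e^{-\eta}}\le f\le g_{e^\eta,e^\eta}$.

\begin{lem}\label{perturb}
Let $r\ge2$, and let $f_0,\ldots,f_r$ be shapes such that each $f_{i+1}$ is
$\eta$-close to a dilate of $Lf_i$. Then
\[
D(f_r)=\log(1/\kappa)+O\big((1+D(f_0))\ph^{-r}+\eta\ph^r\big).
\]
\end{lem}

\begin{proof}
If $f$ is $\eta$-close to $g$, then $|D(f)-D(g)|\le4\eta$. Also, by
\eqref{Lrules}, $L^if$ is then $F_{i+2}\eta$-close to $L^ig$. Therefore
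\[
D(L^{r-i-1}f_{i+1})-D(L^{r-i}f_i)\ll\eta\ph^{r-i}\qquad(0\le i<r).
\]
Sum over $i$ and apply Lemma \ref{rate}.
\end{proof}

To an ordered integer $m=p_1^{a_1}\cdots p_w^{a_w}>1$ we attach the shape $f_m$
which equals $a_i$ on $[i-1,i)$ and vanishes on $[w,\infty)$. Its width is
$\omega(m)$, its area is $\Omega(m)$, and
\be\label{Dtriv}
D(f_m)\le\log\omega(m).
\ee
The next lemma shows that $L$ is a good model for $T$.

\begin{lem}\label{onestep}
Let $m$ be ordered, let $\ell=\log\omega(m)$ be large, and put $D=D(f_m)$.

(a) The shape $f_{T(m)}$ is $\eta$-close to $(Lf_m)_{1,\ell}$ for some
$\eta\ll(1+D)(\log\ell)/\ell$.

(b) We have $\log m=\Omega(m)\big(\ell+O(D+\log\ell)\big)$.
\end{lem}

\begin{proof}
Write $f=f_m$, and let $w,h,A$ be its width, height and area. Put
$s_0=A/(h\ell)$, so that $\log s_0=\ell-D-\log\ell$.

(a) The number of exponents of $T(m)$ exceeding $s$ is
$\sum_{p_i>s+1}a_i=\bar f(\pi(s+1))$. So we have to show that for all $s\ge0$,
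\be\label{sandwich}
e^{-\eta}\bar f(e^\eta s/\ell)\le\bar f(\pi(s+1))\le
e^\eta\bar f(e^{-\eta}s/\ell).
\ee
Note that $\pi(s+1)\le s$, that $A-hx\le\bar f(x)\le A$, and that the middle
term of \eqref{sandwich} vanishes for $s\ge p_w$.

Suppose first that $D>\ell/2$, and take $\eta=\log\ell$. The left inequality is
clear. For $1\le s\le p_w$ the right inequality holds because
$\pi(s+1)\ge s/\ell^2$. For $s<1$ it holds because $\bar f(1/2)\ge A/2$.

Now suppose that $D\le\ell/2$, and take $\eta=C(D+\log\ell)/\ell$ with a large
constant $C$. Then $e^\eta\le\ell$. For $s\le s_0$ the three values of $\bar f$
in \eqref{sandwich} lie between $A(1-1/\ell)$ and $A$, so \eqref{sandwich}
holds. For $s_0<s\le p_w$ we have $\log s\ge\ell/3$ and
$\log s=\ell+O(D+\log\ell)$. Then \eqref{pnt} gives
\[
e^{-\eta}s/\ell\le\pi(s+1)\le e^\eta s/\ell,
\]
and \eqref{sandwich} holds again. The case $s=p_w$ shows that the left side of
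\eqref{sandwich} vanishes for all $s\ge p_w$.

(b) The upper bound follows from $\log p_w=\ell+O(\log\ell)$. For the lower
bound, the indices $i\le s_0$ contribute at most $A/\ell$ to $\Omega(m)$, and
the other indices have $\log p_i\ge\log s_0$.
\end{proof}

The constant $c$ enters in the next lemma. For $m\ge2$, put
\[
V(m)=\log(c^{-1}\log m).
\]

\begin{lem}\label{law}
Fix $0<\eps\le1$. Let $k$ be large, $j_0=\lceil\sqrt k\,\rceil$ and
$1\le\Lambda\le2\ph^{(1-\eps)k}$. Suppose that
\[
m_{j+1}=T(m_j),\qquad \log\Omega(m_j)\asymp\Lambda\ph^j\qquad(j_0\le j\le k).
\]
Then
\[
V(m_j)=\ph V(m_{j-1})+O_\eps\big(\ph^{-\eps k/5}\big)\qquad(j=k,\ k+1).
\]
\end{lem}

\begin{proof}
Implied constants may depend on $\eps$, and all indices are at most $k+1$. Put
$u_j=\log\Omega(m_j)$, and for $j>j_0$ put $D_j=D(f_{m_j})$. For such $j$ we
have $\log\omega(m_j)=u_{j-1}$ and $\log u_{j-1}\ll k$. By Lemma \ref{onestep}
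(a) and \eqref{Dtriv}, $f_{m_{j+1}}$ is $\eta_j$-close to a dilate of
$Lf_{m_j}$, where
\be\label{etaj}
\eta_j\ll k\min\big(1,(1+D_j)\ph^{-j}\big).
\ee

We begin with a crude bound for $D_j$. Put $\alpha=1-\eps/10$. If $r$ is a
sufficiently large constant, depending on $\eps$, then Lemma \ref{perturb} and
\eqref{etaj} give $D_{j+r}\le\ph^{-\alpha r}D_j+O(k)$ for $j>j_0$. By
\eqref{Dtriv}, $D_j\ll\Lambda\ph^{j_0}$ for $j_0<j\le j_0+r$. Hence
\be\label{Dcrude}
D_j\ll\Lambda\ph^{2j_0-\alpha j}+k\qquad(j>j_0).
\ee
For $j\ge(1-\eps/2)k$ the right side is $O(k)$, and so
$\eta_j\ll k^2\ph^{-j}$. A second application of Lemma \ref{perturb}, with
$r=\lfloor\eps k/4\rfloor$, now gives
\be\label{Dfine}
D_j=\log(1/\kappa)+O\big(k^2\ph^{-\eps k/4}\big)\qquad(j\ge(1-\eps/4)k).
\ee

For $j\ge j_0+2$ the largest exponent of $m_j$ is $p_{\Omega(m_{j-2})}-1$. So
\eqref{pnt} and the definition of $D_j$ give
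\be\label{rec}
u_j=u_{j-1}+u_{j-2}+\log u_{j-2}-D_j+O(k\ph^{-j}).
\ee
Any sequence $(z_j)$ satisfies
\be\label{factor}
z_j-\ph z_{j-1}=-\frac1\ph\,(z_{j-1}-\ph z_{j-2})+(z_j-z_{j-1}-z_{j-2}).
\ee
Apply this to $(u_j)$, starting from
$u_{j_0+1}-\ph u_{j_0}\ll\Lambda\ph^{j_0}$. By \eqref{Dcrude}, \eqref{rec} and
$\alpha<1$, the difference $u_j-\ph u_{j-1}$ also obeys the bound in
\eqref{Dcrude}. Thus, for $j\ge(1-\eps/2)k$,
\be\label{ratio}
u_j-\ph u_{j-1}\ll k,\qquad \log(u_j/u_{j-1})=\log\ph+O(k\ph^{-j}).
\ee

Now put $U_j=u_j+\log u_{j-1}-\log c$. For $j\ge(1-\eps/4)k$, the estimates
\eqref{Dfine}, \eqref{rec} and \eqref{ratio} give $U_j-\ph U_{j-1}\ll k$ and
\[
U_j-U_{j-1}-U_{j-2}
=\log\frac{u_{j-1}}{u_{j-3}}+\log(\kappa c)+O\big(k^2\ph^{-\eps k/4}\big)
\ll k^2\ph^{-\eps k/4},
\]
because $\ph^2\kappa c=1$. Applying \eqref{factor} to $(U_j)$ over this range,
we obtain $U_j-\ph U_{j-1}\ll k^2\ph^{-\eps k/4}$ for $j=k,k+1$. Finally,
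Lemma \ref{onestep} (b) shows that $V(m_j)=U_j+O(k\ph^{-k})$ for $|j-k|\le1$.
\end{proof}

\begin{remark}
The same argument applies to Levine's sequence
$(\lambda_j)=1,2,2,3,4,7,14,42,\ldots$. Here $\lambda_j$ is the largest entry
in the $j$-th row of an array whose first row is $(1,1)$, and in which a row
$a_1\ge a_2\ge\cdots$ is followed by the row having $a_i$ entries equal to $i$.
Poonen and Rains showed that $\log\lambda_j\sim C\ph^j$ (see \cite{Sloane}).

Row $j$ has height $\lambda_j$, width $\lambda_{j+1}$ and area $\lambda_{j+2}$.
The inequality \eqref{sandwich} holds with $\ell=1$, with $\lfloor s\rfloor$ in
place of $\pi(s+1)$, and with $\eta\ll(h/A)^{1/2}$. (Take $\eta=\log2$ if
$A\le4h$, and otherwise split at $s=(A/h)^{1/2}$.) Lemma \ref{perturb} with $r$
constant gives $\lambda_{j+2}\asymp\lambda_{j+1}\lambda_j$, so $\lambda_j$
grows faster than any exponential. With $r=\lfloor j/2\rfloor$ it then gives
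$\lambda_{j+2}=(\kappa+O(\ph^{-j/2}))\lambda_{j+1}\lambda_j$. By
\eqref{factor}, $\lambda_j\sim\kappa^{-1}e^{C\ph^j}$. A formula of this form
was predicted numerically by Mallows.
\end{remark}

%
\section{Proof of Theorems \ref{main} and \ref{maxK}}\label{optimal}
%

The number $T(m)$ need not be the least preimage of $m$, and the least preimage
need not be the best one for the later steps. So we must compare the
construction with arbitrary sequences of preimages.

A \emph{chain} is a sequence $m_0,m_1,\ldots,m_k$ with $m_0\ge3$ and
$d(m_{j+1})=m_j$. It is \emph{ordered} if $m_1,\ldots,m_k$ are ordered. For
$\frac12\le\g\le1$, put
\[
S_\g(n)=\sum_{p^a\|n}a^\g,\qquad\text{so that}\qquad
\max\big(\omega(n),\Omega(n)^{1/2}\big)\le S_\g(n)\le\Omega(n).
\]
Write $u\preceq v$ if there is an injection from the prime factors of $u$ to
those of $v$, both counted with multiplicity, which sends each prime to a prime
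at least as large. This relation is transitive, follows from $u\mid v$, and
implies $u\le v$. Our first lemma is a variant of \cite[Lemma 3.1 (ii)]{BEFS}.

\begin{lem}\label{mono}
If $u\preceq d(n)$, then there is an ordered $n'\preceq n$ with $d(n')=u$ and
$S_\g(n')\le S_\g(n)$ for all $\g$.
\end{lem}

\begin{proof}
Let $n=\prod q_i^{a_i}$. The injection gives a factorization $u=\prod b_i$ with
$1\le b_i\le a_i+1$. Then $n''=\prod q_i^{b_i-1}$ divides $n$, and $d(n'')=u$.
Let $n'$ be the ordered integer with the same exponents as $n''$. For each $s$,
the primes having exponent $\ge s$ in $n''$ are replaced in $n'$ by the same
number of smallest primes. Hence $n'\preceq n''$.
\end{proof}

In the next lemma, H\"older's inequality plays the part of the Cauchy--Schwarz
inequality in \cite[Lemma 3.3]{BEFS}.

\begin{lem}\label{holder}
Let $\frac12\le\g\le1$ and $\g'=1/(1+\g)$.

(a) If $n\ge2$ and $d(n)=m$, then
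\[
S_{\g'}(m)^{1+\g}\ll S_\g(n)\log(2\omega(m)).
\]

(b) Let $u$ be ordered, and let $m>1$ be the ordered integer whose exponents
are those of $u$ together with $e_1,\ldots,e_t$. Then $u\mid m$, and
\[
S_\g(T(m/u))\ll S_{\g'}(m)^\g\log(2\omega(m))\sum_{i=1}^te_i^{\g'}.
\]
The implied constants are absolute.
\end{lem}

\begin{proof}
(a) For $a\ge1$, let $\sum'$ denote a sum over the prime factors $q$ of $a+1$,
with multiplicity, from which one copy of the largest is omitted. These primes
are at most $\sqrt{a+1}$, so
\be\label{small}
{\sum}'(q-1)^\g\ll(a+1)^{\g/2}\log(a+1)\ll a^{3\g/4}.
\ee
The omitted term is at most $a^\g$. Summing over the exponents $a$ of $n$, we
get $\sum_{q^v\|m}v(q-1)^\g\ll S_\g(n)$. Since $\g\g'=1-\g'$, H\"older's
inequality gives
\[
S_{\g'}(m)^{1+\g}\le\Big(\sum_{q^v\|m}v(q-1)^\g\Big)
\Big(\sum_{q\mid m}\frac1{q-1}\Big)^\g,
\]
and the last sum is at most $1+\log\omega(m)$.

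(b) Let $y_s$ and $z_s$ be the numbers of exponents $\ge s$ in $u$ and in $m$.
Then
\[
\frac mu=\prod_{s\ge1}\ \prod_{y_s<i\le z_s}p_i,\qquad
z_s-y_s=\#\{i:e_i\ge s\}.
\]
For $i\le z_s$ we have
$p_i\ll z_s\log(2\omega(m))\le S_{\g'}(m)s^{-\g'}\log(2\omega(m))$. It remains
to note that $\sum_{s\le e}s^{-\g\g'}\ll e^{\g'}$.
\end{proof}

From now on, $\Lambda=1+\log_2y$.

\begin{lem}\label{crude}
(a) There is an absolute constant $j_1$ such that every chain with $m_0\ge y$
satisfies $\log\Omega(m_j)\gg\Lambda\ph^j$ for $j\ge j_1$.

(b) We have $\log_2n_k(y)\ll\Lambda\ph^k$.
\end{lem}

\begin{proof}
(a) Put $s_j=\log S_{1/\ph}(m_j)$. A chain is strictly increasing, so
$2^{\Omega(m_j)}\ge m_{j-1}\ge y+j-1$, and hence $s_j\ge\frac12\log_2(y+j-1)$.
Lemma \ref{holder} (a) with $\g=\g'=1/\ph$ gives
$s_{j+1}\ge\ph s_j-\log(1+s_j)-O(1)$. So if $j_1$ is large, then
$s_{j_1}\gg\Lambda$ and
\[
s_{j+1}\ge\ph s_j\big(1-s_j^{-1/2}\big)\ge\tfrac32s_j\qquad(j\ge j_1).
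\]
The product of the factors $1-s_j^{-1/2}$ is therefore $\gg1$, and (a) follows.

(b) Choose $t$ with $y\le2^t<2y$, and put $u_j=\log\Omega(T^j(2^t))$. Then
$u_0=u_1\ll\Lambda$. For ordered $m>1$ we have
$\Omega(T(m))\le\Omega(m)p_{\omega(m)}$, whence
\[
u_{j+1}\le u_j+u_{j-1}+\log(1+u_{j-1})+O(1).
\]
This implies $u_j\ll\Lambda3^j$. The logarithmic term is thus $O(\Lambda+j)$,
and a second use of the inequality gives $u_j\ll\Lambda\ph^j$. Since
$n_k(y)\le T^k(2^t)$, we have $\log_2n_k(y)\le2u_k+O(1)$.
\end{proof}

For the rest of the section $k$ is large. Put $\g_k=1$ and
$\g_{j}=1/(1+\g_{j+1})$ for $j<k$, so that $\g_{k-r}=F_{r+1}/F_{r+2}$. For a
chain $m_0,\ldots,m_k$, write $S_j=S_{\g_j}(m_j)$. All our chains will satisfy
\be\label{size}
\log_2m_k\le\ph^{3k}.
\ee
Then $\log(2\Omega(m_j))\le e^{O(k)}$ for every $j$, and Lemma \ref{holder} (a)
gives
\be\label{Sgrow}
S_j^{1+\g_{j+1}}\le e^{O(k)}S_{j+1},\qquad\text{and so}\qquad
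S_j\le e^{O(k)}S_{j+1}^{2/3}\qquad(0\le j<k).
\ee

To \emph{split} an exponent $a$ is to replace it by the exponents $q-1$, where
$q$ runs over the prime factors of $a+1$ with multiplicity. This preserves the
number of divisors. The next lemma bounds the cost of splitting, whatever the
later members of the chain may be.

\begin{lem}\label{surgery}
Let $m_0,\ldots,m_k$ be an ordered chain satisfying \eqref{size}, and let
$1\le j\le k$. Let $m_j'$ be the ordered integer obtained by splitting some of
the exponents of $m_j$, and suppose that
\be\label{splitcond}
\sum_{a\ \mathrm{split}}a^{3\g_j/4}\le e^{-k^3}S_j.
\ee
Then there is an ordered chain $m_0,\ldots,m_{j-1},m_j',\ldots,m_k'$ with
\[
\log m_k'\le(1+e^{-k^2})\log m_k.
\]
\end{lem}

\begin{proof}
Put $\delta_i=e^{Ck(i-j+1)-k^3}$, where $C$ is a large absolute constant. For
large $k$ we have $\delta_i\le1$ whenever $j\le i\le k$. We construct $m_i'$ by
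induction, together with an ordered integer $u_i$, so that
\begin{itemize}
\item $u_i\preceq m_i$ and $S_{\g_i}(u_i)\le S_i$;
\item the exponents of $m_i'$ are those of $u_i$ together with some extra
exponents $e_\nu$, where $\sum_\nu e_\nu^{\g_i}\le\delta_iS_i$.
\end{itemize}
For $i=j$, we obtain $u_j$ by replacing each split exponent $a$ by $q-1$, where
$q$ is the largest prime factor of $a+1$, and reordering. Then $u_j\mid m_j$,
and the bound for the extra exponents follows from \eqref{small} and
\eqref{splitcond}.

Suppose that $i<k$ and that $u_i$ and $m_i'$ have been found. Then
$\omega(m_i')\le S_{\g_i}(m_i')\le2S_i$. By Lemma \ref{holder} (b) and
\eqref{Sgrow}, $u_i\mid m_i'$ and
\[
S_{\g_{i+1}}\big(T(m_i'/u_i)\big)\le e^{O(k)}\delta_iS_i^{1+\g_{i+1}}
\le\delta_{i+1}S_{i+1}.
\]
Since $u_i\preceq d(m_{i+1})$, Lemma \ref{mono} provides an ordered
$u_{i+1}\preceq m_{i+1}$ with $d(u_{i+1})=u_i$ and
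$S_{\g_{i+1}}(u_{i+1})\le S_{i+1}$. Let $m_{i+1}'$ be the ordered integer whose
exponents are those of $u_{i+1}$ together with those of $T(m_i'/u_i)$. Then
$d(m_{i+1}')=m_i'$, which completes the induction.

As $\g_k=1$, we have $\Omega(m_k'/u_k)\le\delta_k\Omega(m_k)$. Every prime
factor of $m_k'$ has logarithm at most $e^{O(k)}$, and $u_k\le m_k$. Hence
$\log m_k'\le(1+e^{O(k)}\delta_k)\log m_k$, which is enough.
\end{proof}

\begin{lem}\label{reduce}
Let $k$ be large, $\log_2y\le\ph^k$ and $j_0=\lceil\sqrt k\,\rceil$. There is
an ordered chain with $m_0\ge y$ such that
\begin{enumerate}
\item[(i)] $m_{j+1}=T(m_j)$ for $j_0\le j<k$,
\item[(ii)] $\log m_k\le(1+e^{-k})\log n_k(y)$,
\item[(iii)] $\log\Omega(m_j)\asymp\Lambda\ph^j$ for $j_0\le j\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with the chain of iterates of $n_k(y)$. Applying Lemma \ref{mono} for
$j=1,\ldots,k$ in turn, we replace it by an ordered chain with the same $m_0$
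and with $m_k\le n_k(y)$. We shall now use Lemma \ref{surgery} at most $k$
times. So (ii) holds throughout, and by Lemma \ref{crude} (b) so does
\eqref{size}. At each stage, $m_j$ and $S_j$ refer to the current chain, and
$h_j$ is the largest exponent of $m_j$. By Lemma \ref{crude} (a), we always have
\be\label{Slarge}
S_j\ge Z:=e^{k^4}\qquad(j\ge j_0-1).
\ee

First split the exponents of $m_{j_0}$ which exceed $Z$. For these
$a^{3\g/4}\le Z^{-1/8}a^\g$, so \eqref{splitcond} holds. Afterwards, every
exponent of $m_{j_0}$ is either at most $Z$ or less than a prime factor of the
ordered integer $m_{j_0-1}$. By \eqref{pnt} and \eqref{Slarge}, the bound
\be\label{height}
h_j\le e^{O(k)}S_{j-1}
\ee
then holds for $j=j_0$.

Suppose that \eqref{height} holds for some $j$ with $j_0\le j<k$. By
\eqref{Sgrow},
\[
\omega(m_{j+1})\le\Omega(m_j)\le h_j^{1/2}S_j\le e^{O(k)}S_j^{4/3}
\le e^{O(k)}S_{j+1}^{8/9}.
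\]
H\"older's inequality now gives
\[
\sum_{p^a\|m_{j+1}}a^{3\g_{j+1}/4}\le\omega(m_{j+1})^{1/4}S_{j+1}^{3/4}
\le e^{O(k)}S_{j+1}^{35/36}.
\]
By \eqref{Slarge}, Lemma \ref{surgery} allows us to split all the exponents of
$m_{j+1}$. This leaves $m_0,\ldots,m_j$ unchanged and makes $m_{j+1}=T(m_j)$.
In particular $h_{j+1}<p_{\omega(m_j)}$, so \eqref{height} holds for $j+1$,
again with an absolute implied constant. Continuing up to $j=k-1$, we obtain
(i).

The lower bound in (iii) is Lemma \ref{crude} (a). For the upper bound,
\eqref{Sgrow} gives $\log S_j\le\g_j\log S_{j+1}+O(k)$. Here $\g_j\le\frac23$
for $j<k$, and $\g_j\cdots\g_{k-1}=1/F_{k-j+2}$. By (ii) and Lemma \ref{crude}
(b), for $j\ge j_0$ we have
\[
\log\Omega(m_j)\le2\log S_j\ll\ph^{j-k}\log S_k+k\ll\Lambda\ph^j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $V_k=V(n_k(y))$. Let $k$ be large in terms of $\eps$, and suppose that
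$\log_2y\le\ph^{(1-\eps)k}$. Take the chain from Lemma \ref{reduce}, and put
$m_{k+1}=T(m_k)$. Then $V(m_k)\le V_k+e^{-k}$. Since $m_0\ge y$, we also have
$n_{k-1}(y)\le m_{k-1}$ and $n_{k+1}(y)\le m_{k+1}$. By Lemma \ref{law},
\[
V_{k+1}\le\ph V_k+O_\eps(\ph^{-\eps k/5}),\qquad
\ph V_{k-1}\le V_k+O_\eps(\ph^{-\eps k/5}).
\]
The hypothesis on $y$ stays true when $k$ increases. So these inequalities hold
at every index $i\ge k$, and together they give
\[
V_{i+1}=\ph V_i+O_\eps(\ph^{-\eps i/5})\qquad(i\ge k).
\]
Divide by $\ph^{i+1}$ and sum. We see that $\beta(y)=\lim_i\ph^{-i}V_i$ exists,
and that
\be\label{Vk}
V_k=\beta(y)\ph^k+O_\eps(\ph^{-\eps k/5}).
\ee
Taking $\eps=\frac12$ shows that $\beta(y)$ is defined for every $y\ge3$, and
Lemma \ref{crude} gives $\beta(y)\asymp\Lambda$. If $k$ is bounded in terms of
$\eps$, then so is $y$, and \eqref{Vk} is trivial. Exponentiating \eqref{Vk}
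proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxK}]
The maximum is $k+1$, where $n_k(3)\le x<n_{k+1}(3)$. By \eqref{Vk} with $y=3$
and $\eps=1$, we have $\ph^k\asymp\log_2x$ and
\[
k-O(\ph^{-6k/5})\le\frac{\log V(x)-\log\beta(3)}{\log\ph}
<k+1+O(\ph^{-6k/5}).\qedhere
\]
\end{proof}

%
\section{Proof of Theorem \ref{normal}}
%

We use two standard upper bounds. The first is Shiu's theorem \cite{Shiu}. Let
$\psi\ge0$ be multiplicative, with $\psi(p^a)\le e^a$ and
$\psi(n)\le C(\delta)n^\delta$ for every $\delta>0$. Then for large $X$ and
$X^{1/3}\le Y\le X$,
\be\label{shiu}
\sum_{X-Y<n\le X}\psi(n)\ll\frac Y{\log X}
\exp\Big(\sum_{p\le X}\frac{\psi(p)}p\Big),
\ee
with a constant depending only on the function $C(\cdot)$. The second is Brun's
sieve \cite[Theorem 2.2]{HR}. If $\mathcal P$ is a set of primes $\le Y$, then
an interval of length $Y\ge2$ contains $\ll Y\prod_{p\in\mathcal P}(1-1/p)$
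integers with no prime factor in $\mathcal P$.

\begin{lem}\label{twosteps}
Let $Q$ be large, and let $B,r$ be positive integers with $B\le2^Q$ and
$\Omega(r)-\omega(r)\le Q$. Then $d_2(Br)=B'r'$ for some positive integers with
$B'\le2^Q$ and $|r'-\omega(r)|\le7Q$.
\end{lem}

\begin{proof}
Write $Br=uv$, where $u$ is squarefull, $v$ is squarefree and $(u,v)=1$. We have
\[
\omega(r)\le\omega(Br)\le\Omega(Br)\le\omega(r)+2Q,
\]
so $\Omega(u)\le4Q$. Write $d(u)=2^ab$ with $b$ odd, so that $2^ab\le2^{4Q}$.
Then $d_2(Br)=d(b)(\omega(v)+a+1)$. Take $B'=d(b)\ll b^{1/5}$ and
$r'=\omega(v)+a+1$, and note that $\omega(v)=\Omega(Br)-\Omega(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Put $s=\log^*x$ and $Q=s^4$. Let $x_0=x$ and $x_{i+1}=\log_2x_i$, and let $t$
be the last index with $x_t\ge Q^4$. Then $x_t\le\exp\exp(Q^4)$, and so
\be\label{2t}
2t=s-\log^*x_t=s+O(\log s).
\ee
Let $I_0$ be the set of positive integers $\le x$. For $1\le i\le t$, let $I_i$
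be the set of integers $r$ with $|r-x_i|\le Q\sqrt{x_i}$. Call every element of
$I_t$ \emph{$t$-good}. For $i<t$, call $r\in I_i$ \emph{$i$-good} if
$\Omega(r)-\omega(r)\le Q$ and every integer within $7Q$ of $\omega(r)$ is an
$(i+1)$-good element of $I_{i+1}$.

If $n$ is $0$-good, then $t$ applications of Lemma \ref{twosteps} give
$d_{2t}(n)=Br$ with $B\le2^Q$ and $r\in I_t$. Thus
$3\le d_{2t}(n)\le2^{Q+1}\exp\exp(Q^4)$. By Theorem \ref{maxK} and \eqref{2t},
\[
K(n)=2t+O(\log Q)=s+O(\log s).
\]
Let $\delta_i$ be the proportion of elements of $I_i$ which are not $i$-good.
It remains to show that $\delta_0\ll e^{-s}$.

Fix $i<t$, and put $X=x_i$, $\lambda=x_{i+1}$ and $z=X^{1/Q}$. Let $b(r)$ be
the product of the distinct primes $p\le z$ dividing $r$, and put
\[
\psi(r)=b(r)^{1/\log z}\prod_{p^a\|r}e^{\sqrt{a-1}}.
\]
Since $\psi(p^a)\le e^{1+\sqrt{a-1}}$, the hypotheses of \eqref{shiu} hold
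uniformly. Also $\sum_p(\psi(p)-1)/p\ll1$. So the mean of $\psi$ over $I_i$ is
$O(1)$. Outside a proportion $O(e^{-\sqrt Q})$ of $I_i$ we therefore have
$\psi(r)\le e^{\sqrt Q}$, and this implies
\be\label{typical}
\Omega(r)-\omega(r)\le Q,\qquad b(r)\le z^{\sqrt Q}\le X^{1/8}.
\ee

Put $\mu=\sum_{p\le z}1/(p-1)=\lambda-\log Q+O(1)$. By Brun's sieve, for each
$b\le X^{1/8}$ the proportion of $r\in I_i$ with $b(r)=b$ is
$\ll e^{-\mu}\prod_{p\mid b}(p-1)^{-1}$. Hence the proportion which satisfy
\eqref{typical} and $\omega(b(r))=j$ is
\be\label{poisson}
\ll e^{-\mu}\frac{\mu^j}{j!}\ll\lambda^{-1/2}.
\ee
The function $e^{|j-\mu|/\sqrt\mu}$ has bounded mean under the Poisson
distribution with parameter $\mu$. So the values of $j$ with
$|j-\lambda|>\frac12Q\sqrt\lambda$ contribute $O(e^{-Q/3})$ in total.

An element of $I_i$ has at most $Q+1$ prime factors exceeding $z$. Thus every
integer within $7Q$ of $\omega(r)$ is within $9Q$ of $j=\omega(b(r))$, and it
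lies in $I_{i+1}$ if $|j-\lambda|\le\frac12Q\sqrt\lambda$. If such an $r$
satisfies \eqref{typical} but is not $i$-good, then $j$ is within $9Q$ of an
element of $I_{i+1}$ which is not $(i+1)$-good. There are
$O(Q^2\sqrt\lambda\,\delta_{i+1})$ such values of $j$. By \eqref{poisson},
\[
\delta_i\le C\big(e^{-\sqrt Q}+Q^2\delta_{i+1}\big)
\]
with an absolute constant $C\ge1$. Since $\delta_t=0$ and $t\le s$, we conclude
that
\[
\delta_0\le s(Cs^8)^se^{-s^2}\ll e^{-s}.\qedhere
\]
\end{proof}

\end{document}
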